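\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\dd{{\rm d}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\AA{{\mathbb A}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cM{{\cal M}}
\def\cU{{\cal U}}
\def\cV{{\cal V}}
\def\cT{{\cal T}}
\def\tom{{\tilde\omega}}
\def\tTh{{\tilde\Theta}}
\def\st#1{\medskip\noindent{\bf #1}}
\def\fin{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Counting the integrals of separable systems on}

\smallskip
{\Large\bf N-dimensional spaces of constant curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}
\noindent
The number of independent integrals, polynomial in the momenta and of arbitrary order, is determined for every real-analytic natural Hamiltonian that separates in orthogonal coordinates on the $N$-dimensional spherical, Euclidean or hyperbolic space. It is given by a rule on the poles and residues of the separated equations. In ellipsoidal and paraboloidal coordinates with $N\ge3$ this number is $N$ or $2N-1$, and the second value occurs only for the Smorodinsky--Winternitz potentials. In any separating coordinates, unless an explicit logarithmic term is present, each missing integral is accounted for by a quadratic function that commutes with all the integrals. As a consequence we obtain a converse to the $sl(2,\mathbb R)$ coalgebra construction of quasi-maximally superintegrable systems. The proof shows that additional integrals always come from the addition law of a commutative algebraic group.
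\end{abstract}

\section{Introduction}

A Hamiltonian $H$ with $N$ degrees of freedom has at most $2N-1$ functionally independent integrals, $H$ included. Let $\nu$ be the number that can be chosen polynomial in the momenta. The system is {\it maximally superintegrable} (MS) if $\nu=2N-1$, and {\it quasi-maximally superintegrable} (QMS) if $\nu\ge 2N-2$. Ballesteros and Herranz \cite{BH} derived from an $sl(2,\mathbb R)$ coalgebra symmetry a family of QMS systems on $\mathbb S^N$, $\mathbb E^N$ and $\mathbb H^N$ whose potentials contain an arbitrary function. Such a construction bounds $\nu$ from below. It does not say when a further integral exists, or in which other ways an arbitrary function can enter a QMS system.

Questions of this kind are usually treated by fixing the dimension or the order of the integrals (see the review \cite{MPW}). Quadratic integrals on $\mathbb E^3$ were studied in \cite{MSVW,Evans}, and non-degenerate second-order MS systems in higher dimensions in \cite{KSV}. For higher orders one normally assumes separation of variables, mostly in Cartesian or polar coordinates on the plane \cite{Gravel,TW,EWY}. There are also general ways of producing integrals of a separable system: ladder functions \cite{Marquette,KKM}, Heisenberg-type relations \cite{GKNN}, and the addition theorems of Euler and Richelot, which Tsiganov applied to St\"ackel systems \cite{Ts1,Ts2}.

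Here we prove that these three mechanisms are, in a precise sense, the only ones. This gives $\nu$ for all orthogonally separable potentials on the three spaces, with no restriction on the dimension, on the order of the integrals or on the degree of superintegrability. The separated equations contain arbitrary analytic functions, and their algebraicity, where it holds, is part of the conclusion.

Section 2 states the main result. Section 3 attaches an algebraic group to the integrals, Section 4 studies the periods of a single separated equation, and Section 5 completes the proof. Section 6 applies the result to QMS systems and ends with some open problems.

\section{The number of integrals of a separable system}

Let $H=g^{ij}p_ip_j+V$, with $V$ real-analytic, separate in orthogonal coordinates $u_1,\dots,u_N$ on one of the three spaces, $N\ge2$. We work in a small complex polydisc around a generic real point. An {\it integral} is a polynomial in the momenta, with meromorphic coefficients, that Poisson commutes with $H$.

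By the classification of separating coordinates \cite{Kalnins}, \cite[Sections 1.1 and 1.3]{BKM}, the system is described by a rooted tree. Each vertex has an energy $E$, its children have energies $E_\alpha$, and the energy of the root is $H$. There are three kinds of vertices.

\begin{itemize}
\item A {\it leaf} has one coordinate, no children, and the equation $p^2=E-f(u)$. It is {\it ignorable} if $f$ is constant.

\item A {\it product} has no coordinates and at least two children, none of them a product. Here $E=\sum E_\alpha$.

\item A {\it block} has $k\ge1$ coordinates and a real polynomial $P$ of degree at most $k+1$. Its children are attached to distinct roots $a_\alpha$ of $P$, and $n:=k+\#\{\mbox{children}\}\ge2$. Its equations are
\be
P(u_i)\,p_i^2=E\,u_i^{k-1}+\sum_{j=0}^{k-2}K_ju_i^j+\sum_\alpha\frac{\epsilon_\alpha E_\alpha}{u_i-a_\alpha}-w_i(u_i),
\label{block}
\ee
with fixed numbers $\epsilon_\alpha\ne0$ and arbitrary real functions $w_i$. Since the metric is positive, $P$ alternates in sign at consecutive coordinates of the block.
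\end{itemize}

The energies and the $K_j$ span an $N$-dimensional space of commuting quadratic integrals, the {\it separation constants}, with basis $h=(h_1,\dots,h_N)$. We write all the separated equations as
$$
p_i^2=R_i:=\varphi_i(u_i;h)-f_i(u_i),\qquad \varphi_i \mbox{ linear in } h .
$$
A block or leaf is {\it inactive} if all the constants in its equations commute with every integral, and {\it active} otherwise. For a vector $c=\sum c_j\partial/\partial h_j$ put
\be
\omega_i(c)=\frac{\varphi_i(u_i;c)}{2p_i}\,\dd u_i,\qquad \Theta(c)=\sum_i\omega_i(c).
\label{omega}
\ee
Here and below, $\dd$ is taken at fixed $h$. A vector is {\it internal} to a block if it moves only the $K_j$ of that block.

Consider a block. Let $D_0$ be the divisor of zeros of $P$ plus $(k+2-\deg P)\infty$, and let $D=D_0+\infty+\sum a_\alpha$. The expressions $\varphi(u;c)\dd u^2$ form the $n$-dimensional space $\Phi$ of quadratic differentials on $\mathbb P^1$ with poles bounded by $D$. Internal vectors give those with poles bounded by $D_0$. The polynomial $P$ has at least $k-1$ roots of odd order, so $D_0$ has at most one multiple point, of multiplicity 2 or 3. Three kinds of blocks will be distinguished.

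\begin{itemize}
\item {\it Rational}: for generic $h$, each equation $p_i^2=R_i$ defines an algebraic curve of genus zero.

\item {\it Richelot}: $k\ge2$, and after one rational substitution $u_i=u(z_i)$ all the equations read
$$R_i\,\dd u_i^2=A(z_i;h)\,r(z_i)^2\dd z_i^2 .$$
Here $A$ is a polynomial in $z$ of degree at most $2k$, affine in $h$, and $r$ is rational. The internal differentials are required to span $z^jr(z)\dd z^2$, $0\le j\le k-2$.

\item {\it Logarithmic}: after a M\"obius change of $u$, $\Phi$ consists of the differentials $Q(u)(\dd u/u)^2$ with $\deg Q\le1$, or with $\deg Q\le2$, and for some $i$ one has $f_i\,\dd u^2\in\Phi+a\log u\,(\dd u/u)^2$ with $a\ne0$.
\end{itemize}

Let $\KK$ be the algebraic closure of $\CC(h)$. Let ${\cal F}_i$ be the field generated by $\KK$, $p_i$ and the meromorphic functions of $u_i$. We call $c\in\KK^N$ {\it resonant} if $c(H)=0$ and one of the following holds.

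\begin{itemize}
\item[(A)] For every $i$, $\omega_i(c)=\dd g_i$ with $g_i\in{\cal F}_i$. In a Richelot block it suffices that $\omega_i(c)$ has no residues.

\item[(M)] For every $i$, $\omega_i(c)=\dd g_i/g_i$ with $g_i\in{\cal F}_i$. In a Richelot block it suffices that $\omega_i(c)$ has at most simple poles, with integer residues.
\end{itemize}

\st{Theorem 1.}
{\it Let $\cV\subset\KK^N$ be the span of the resonant vectors.

{\rm (i)} $\nu=N+\dim\cV$. A function of $h$ commutes with every integral if and only if it is annihilated by $\cV$.

{\rm (ii)} An active block is rational, Richelot or logarithmic. A block with $k\ge3$ is active if and only if all its $w_i$ equal one rational function $A_0/P$, where $A_0$ is a polynomial of degree at most $2k$.

{\rm (iii)} If no block is logarithmic, $\cV$ is spanned by constant vectors. Hence the separation constants that commute with every integral form a linear space of dimension exactly $2N-\nu$.}

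\medskip
We add three comments.

\begin{itemize}
\item On rational and Richelot blocks, (A) and (M) are conditions at finitely many poles. On a leaf they are the classical Heisenberg and ladder conditions.

\item The exception in (iii) is necessary, as an example in Section 6 shows.

\item The construction of integrals from resonant vectors follows \cite{Marquette,GKNN,Ts1,Ts2}. The main content of the theorem is that there are no others.
\end{itemize}

\section{An algebraic group behind the integrals}

Let $\cM$ and $\cM_i$ be the fields of meromorphic functions of all the coordinates and of $u_i$, and let $\cA\subset\cM[p]$ be the algebra of integrals. The field $\cM(p)$ has a basis over $\cM(h)$ formed by the products $p^I=\prod_{i\in I}p_i$.

Let $X_j$ be the Hamiltonian vector field of $h_j$. These fields span the derivations $\partial/\partial u_i$ at fixed $h$, and $\Theta(c)(X_j)=c_j$. If they annihilate $ap^I\neq0$, with $a\in\cM(h)$, then $a^2\prod_{i\in I}R_i\in\CC(h)$, so every $i\in I$ is ignorable. Thus their field of constants $k_0$ is generated by $h$ and the ignorable momenta. The reflections $\sigma_i:(u_i,p_i)\mapsto(-u_i,-p_i)$ of the ignorable leaves preserve $\cA$ and generate the Galois group of $k_0$ over $\CC(h)$.

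\st{Lemma 1.} {\it The integrals of degree at most $l$ form a finite-dimensional space, and the transcendence degree of $\cA$ is $\nu$.}

\st{Proof.} Leading terms of integrals are Killing tensors, hence polynomials in the Killing vectors \cite{Thompson}. They form a graded subalgebra of a finitely generated graded domain. If its transcendence degree is $t$, its part of degree at most $l$ has dimension $O(l^t)$ \cite{KK}. The same bound then holds for $\cA$, so ${\rm trdeg}\,\cA\le t$. Killing tensors are algebraic functions, so $t$ of the leading terms are functionally independent, and so are the corresponding integrals. Therefore $t\le\nu\le{\rm trdeg}\,\cA\le t$. \fin

The vectors $(X_1F,\dots,X_NF)$, $F\in\cA$, span a subspace of $\cM(p)^N$ of dimension $s=\nu-N$. It is stable under the $X_j$ and the $\sigma_i$, so it has a basis in $\CC(h)^N$. Let $\cU$ be the $\KK$-span of this basis. Then $c(H)=0$ on $\cU$, and a function of $h$ commutes with $\cA$ exactly when $\cU$ annihilates it. So part (i) amounts to $\cU=\cV$.

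We use K\"ahler differentials over $k_0$, denoted by $\delta$. Algebraically independent functions have independent $\delta$'s, even when they depend on the same coordinate. Replacing $\delta$ by $\dd$ turns a K\"ahler form $\eta$ into an ordinary form $\eta^{\rm an}$.

By Lemma 1, the $X_j$ span the derivations of ${\rm Frac}\,\cA$ over $k_0$. Hence for $c\in\cU\cap\CC(h)^N$ this field has a unique K\"ahler form $\tTh(c)$ with $\tTh(c)(X_j)=c_j$. It is closed, because the $X_j$ commute, and $\tTh(c)^{\rm an}=\Theta(c)$. We extend $\tTh$ linearly to $\cU$.

\st{Lemma 2.} {\it Let $\eta=p^I\alpha\ne0$ be a closed K\"ahler form, with $\alpha$ defined over $\cM(h)$. Let $q\in\cM[h]$ be irreducible and not proportional to an element of $\CC[h]$. If the order $e\in\frac12\mathbb Z$ of $\eta$ along $q$ is not zero, then $\eta^{\rm an}$ has the same order.}

\st{Proof.} Up to a unit, $\eta=q^e(\alpha_0+O(q))$ with $\alpha_0\not\equiv0$ modulo $q$. Closedness gives $\delta q\wedge\alpha_0\equiv0$, so $\alpha_0\equiv a\,\delta q$ with $a\not\equiv0$. Normalize one coefficient of $q$ to 1. Then $\dd q$ is nonzero and lacks that monomial, so it is not divisible by $q$. \fin

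In particular, if $I$ contains a non-ignorable index $i$, then $\eta$ is determined by $\eta^{\rm an}$, since its order along $R_i$ is half-odd.

\st{Lemma 3.} {\it For $c\in\cU\cap\CC(h)^N$ one has $\tTh(c)=\sum_i\tom_i(c)$, where $\tom_i$ is closed, $\tom_i^{\rm an}=\omega_i$, and $p_i\tom_i$ is a K\"ahler form of $\cM_i$ with coefficients in $\cM_i\otimes\CC(h)$. Moreover:

{\rm (a)} for an ignorable leaf, $\tom_i$ is an invariant form on a group $\CC\times(\CC^*)^l$;

{\rm (b)} for a block coordinate with $f_i$ algebraic, $\tom_i=\omega_i$;

{\rm (c)} for a block coordinate with $f_i$ transcendental, $\tom_i=\delta(rp_i)$ with $r\in\cM_i\otimes\CC(h)$;

{\rm (d)} for any other leaf, $\tom_i$ is such an exact form plus a form $b\,\delta f_i/p_i$, with $b$ algebraic over $\CC(f_i,h)$. If, for some $c\in\cU$, it is nonzero and logarithmic (possibly holomorphic), then $\dd u_i/\dd f_i$ is algebraic over $\CC(f_i)$ and $\tom_i$ is the form $\omega_i$ on an algebraic curve.}

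\st{Proof.} Split $\tTh(c)$ into its components $p^I\alpha_I$. Each is closed. By Lemma 2, a component containing a non-ignorable index vanishes unless $I=\{i\}$. In that case we call it $\tom_i$. The same lemma shows that $p_i\tom_i$ has only denominators from $\CC[h]$. Freezing the other coordinates at generic values gives a closed form over $\cM_i$ with the same restriction $\omega_i$, so it equals $\tom_i$. Uniqueness also proves (b).

It remains to consider the components in which $I$ consists of ignorable indices. Time reversal changes the sign of $\tTh(c)$, so $I\ne\emptyset$. By Lemma 1, integrals are exponential polynomials in each ignorable $u_i$. The finitely many functions of $u_i$ that occur in $\tTh(c)$ are functions on a group $T_i=\CC\times(\CC^*)^l$. This group commutes with the $X_j$, so it preserves $\tTh(c)$. Being closed and invariant, $\alpha_I$ is a sum of invariant forms on the $T_i$ and of a form in the remaining variables. Each $\sigma_i$ preserves $\tTh(c)$ and acts on $T_i$ by inversion, so $\alpha_I$ is odd under the inversion of $T_i$ for every $i\in I$. Hence $I=\{i\}$ and $\alpha_I$ lives on $T_i$. This gives the decomposition and (a).

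For (c), clear denominators and homogenize: $R=\varphi(u;h)-\lambda f$. Then $\delta R=y_1\delta u+y_2\delta f$, where $\delta u,\delta f$ are independent and $R,y_1,y_2$ are independent linear forms in $(h,\lambda)$. Let $\alpha R^e$ be closed, with $e$ half-odd and $\alpha$ a homogeneous polynomial. Then $\delta R\wedge\alpha\equiv0$ modulo $R$, so $\alpha\equiv r\,\delta R$ for a polynomial $r$. Subtracting $\delta(rR^{e+1})/(e+1)$ leaves a closed form $\alpha_1R^{e+1}$ with $\deg\alpha_1<\deg\alpha$. By induction $\tom_i$ is exact.

For (d), expand in powers of $R=E-f$ and remove the lowest terms in the same way. What is left is one closed term $\alpha R^e$ with $\alpha$ independent of $E$. It satisfies $\delta f\wedge\alpha=0$ and $\delta\alpha=0$, and so has the stated shape. If $\tom_i$ is logarithmic, its restriction to a general fibre of $f$ is both logarithmic and exact, hence zero. Being closed, it then comes from a curve algebraic over the $f$-line. Comparison with $\omega_i$ finishes the proof. \fin

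Choose a variety $Y_i$ over $\KK$ on which all the $\tom_i(c)$, $c\in\cU$, are defined. Every rational form on a curve is the pull-back of an invariant form on a generalized Jacobian \cite[Chapter V]{Serre}. So Lemma 3 provides a commutative algebraic group $G_i$ and a rational map $Y_i\to G_i$ such that the $\tom_i(c)$ are pull-backs of invariant forms. We may assume that the image contains 0 and generates $G_i$. Then each $\tTh(c)$ defines an invariant form on $\prod G_i$. Let $G$ be the quotient of $\prod G_i$ by the largest connected subgroup on which all these forms vanish.

\st{Proposition 1.} {\it The $\tTh(c)$, $c\in\cU$, are all the invariant forms of $G$.}

\st{Proof.} We must show that $\dim G=s$. Let $W_i\subset G$ be the closure of the image of $Y_i$, and let $W$ be the closure of $\sum W_i$. The forms $\tTh(c)$ come from an $s$-dimensional variety $Z$ whose function field consists of quotients of integrals. Take a variety $Y$ whose function field contains those of $Z$ and of the $Y_i$. It dominates $\prod Y_i$.

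The forms vanish on each component of a general fibre of $Y\to Z$. They therefore vanish on the subgroup generated by differences of points in its image. So this component maps to a point of $G$, and $\dim W\le s$.

On the other hand, the flow of $H$ lies in the kernel of the $\Theta(c)$ and is transversal to $u_i={\rm const}$. The forms thus keep rank $s$ on this hypersurface, and $\dim\sum_{j\ne i}W_j\ge s$. Hence $W$ equals the closure of $\sum_{j\ne i}W_j+w$ for every $w\in W_i$. It is therefore invariant under every $W_i$, so $W=G$ and $\dim G=s$. \fin

\section{The periods of one separated equation}

In this section $u$ is a coordinate of a block, and we drop its index.

\st{Lemma 4.} {\it Suppose that $\omega(c)=\dd(rp)\ne0$, with $c\in\CC(h)^N$ and $r\in\cM_i\otimes\CC(h)$. Then $k\le 2$, and either the block is logarithmic or $p^2=R$ is an algebraic curve of genus zero.}

\st{Proof.} Clearing denominators, we have a polynomial identity in $h$:
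\be
L_rR:=2r'R+rR'=\varphi(u;c).
\label{lie}
\ee
The left side is the Lie derivative of $R\,\dd u^2$ along $r\partial_u$. Choose $\sigma^2\dd u^2\in\Phi$ and a linear coordinate $t$ such that $R=t\sigma^2+\cdots$. Since $L_r\sigma^2=2\sigma(r\sigma)'$, the coefficients of $r$ are found from the highest power of $t$ downwards by quadratures. Varying $\sigma$, we see that they continue along any path in $\mathbb P^1\setminus D$ along which $f$ does.

{\it The leading term.} The top homogeneous part $r_l$ of $r$ satisfies (\ref{lie}) with $f=0$ and with the top part of $c$. A polynomial solution is unique, because $r^2\varphi(u;h)$ cannot be independent of $u$ when $n\ge2$ and $r\neq0$. So $r_l\partial_u$ is single-valued and of moderate growth, hence rational, and it is regular off $D$.

Suppose it behaves as $z^\alpha\partial_z$ at a point of multiplicity $m\ge1$ in $D$. Then the left side of (\ref{lie}) begins with $(2\alpha-m)z^{\alpha-m-1}$, which forces $\alpha\ge1$. Thus $D$ has just two points, with multiplicities $(3,2)$, $(4,1)$ or $(4,2)$, and $k\le 2$. Put them at $\infty$ and $0$, and let $y=\log u$. Then
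$$
R\,\dd u^2=(Q(u;h)-v)\,\dd y^2,\qquad r_l\partial_u=M(h)\partial_y,\quad M\ne0 .
$$
Here $v$ is a function of $u$, and $Q$ is the general combination of $u^{j_0},\dots,u^{j_1}$, with $(j_0,j_1)=(0,1)$, $(1,2)$ or $(0,2)$ respectively.

{\it Continuation of $v$.} Restrict the next homogeneous part of (\ref{lie}) to a line $Q=q(u)(t-u)$ on which $M\not\equiv0$. In the three cases $q$ is a generic multiple of $1$, of $u$, or of $u-a$ with $a$ generic. With $\sigma=\sqrt q/u$, $\varrho=\sigma r_{l-1}$ and $\gamma=v'/(u\sigma)$ we get
$$
2(t-u)\varrho'-\varrho=M(t)\gamma+\chi(t,u),
$$
where $\chi$ is polynomial in $t$, with coefficients in $\CC[u^{\pm1},q^{\pm1/2}]$.

Substitute for $t$ the operator $\cT\psi=u\psi+\frac12\int_{u_0}^u\psi$, acting on the coefficients from the left. The left side becomes a polynomial in $\cT$ applied to a constant. So $M(\cT)\gamma$ is an iterated integral that is singular only at $0$, $\infty$ and the zero of $q$. The equation $(\cT-u_*)\psi=\psi_1$ is solved by
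$$
\psi=\frac{\dd}{\dd u}\Bigl[(u-u_*)^{-1/2}\int(u-u_*)^{-1/2}\psi_1\,\dd u\Bigr].
$$
Hence $v$ is an iterated integral of algebraic functions with square-root branching.

Let $u_*$ be any other point, and invert the factors $\cT-u_*$ of $M(\cT)$ last. We find that each branch of $\gamma$ near $u_*$ is a holomorphic function plus a finite combination of the powers $(u-u_*)^{-j-1/2}$, $j\ge1$. If such a power occurred, then $v\to\infty$ at $u_*$, while $\int\omega(c)$, which is $r\partial_u$ contracted with $p\,\dd u$, stays bounded. So $r\to0$ for generic $h$, contradicting $r_l\partial_u=M\partial_y$.

Since $a$ can be varied, $v$ is an entire function of $y$. Its expansions at $0$ and $\infty$ now show that $v\in\CC[u^{\pm1/2},y]$. The quadratures, with $\sigma$ a monomial, put the coefficients of $r$ in the same ring.

{\it Conclusion.} Fix a generic $h$ and write (\ref{lie}) in the coordinate $y$. Let $\alpha,\beta$ be the highest exponents of $u$ in $r$ and in $R$, and $\alpha',\beta'$ the lowest ones. Because of the term $M\partial_y$ we have $\alpha'\le0\le\alpha$, and clearly $\beta'\le j_0$ and $\beta\ge j_1$. The coefficient of $u^{\alpha+\beta}$ in $L_rR$ is
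$$(2\alpha+\beta)r_\alpha R_\beta+2r_\alpha'R_\beta+r_\alpha R_\beta' ,$$
a nonzero polynomial in $y$. Therefore $\alpha=0$ and $r_0$ is constant. If $\alpha'<0$, the analogous lowest coefficient must vanish. This forces $\beta'=-2\alpha'=j_0=1$, with $r_{\alpha'}^2R_{\beta'}$ constant, so $r_{\alpha'}$ is constant.

If $j_0=0$, then $r$ is constant and $v$ is a polynomial of the form $Q$ plus a multiple of $y$. This is the logarithmic case, or a curve of genus zero. If $j_0=1$, put $x=\sqrt u$ and $g=v/u$. The vector field is proportional to $(x+x_0)\partial_x$, and (\ref{lie}) says that $2g+(x+x_0)g'$ is a quadratic polynomial. So $g$ is a quadratic polynomial plus $b/(x+x_0)^2$. Since $g\in\CC[x^{\pm1},y]$, we have $b=0$ or $x_0=0$. For $x_0=0$, equation (\ref{lie}) also excludes a linear term in $g$. In both cases the curve has genus zero. \fin

Put $x=(h,\lambda)$ and write $\varphi-\lambda f=\langle x,\xi(u)\rangle$. Suppose that $f$ is algebraic, and let $\cC$ be the smooth projective curve with function field $\CC(u,f)$. The ratios of the elements of $\Phi$ generate $\CC(u)$, so $\cC$ is the normalization of the projective curve $\Gamma$ traced by $\xi$. Let $C\to\cC$ be the double cover $p^2=R$. Its Prym variety corresponds to the part of $H_1(C,\mathbb Q)$ that is odd under $p\mapsto-p$. Cycles on $C$ are transported continuously with $x$. The next lemma is related to the irreducibility of middle convolution \cite{Katz}, but we prove it directly.

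\st{Lemma 5.} {\it Let $\eta=\alpha/p$ be non-exact, where $\alpha$ is a homogeneous polynomial in $x$ whose coefficients are rational forms on $\cC$. Let $g$ be a homogeneous polynomial not vanishing on $\Gamma$. If $g(\partial_x)\oint_\gamma\eta\equiv0$, then the odd part of $\gamma$ is zero in $H_1(C,\mathbb Q)$.}

\st{Proof.} Complete $R$ and $R'=\langle x,\xi'\rangle$ to a basis of linear forms by $N-1$ of the coordinates $x_j$. Integration by parts removes $R'$, since the exponents of $R$ are half-odd. So, modulo exact forms, $\eta$ is a nonzero sum of terms $b_\mu x^\mu R^{e_\mu}$, where $x^\mu$ is a monomial in those $N-1$ coordinates and $b_\mu$ is a form on $\cC$.

Let $q$ be a homogeneous element of the ideal of $\Gamma$. The operator $q(\partial_x)$ lowers the degree in these coordinates. On the top part it acts, up to a nonzero factor, as the derivative along $\nabla q(\xi)$. These gradients span the conormal space of $\Gamma$, so they provide all $N-1$ directions. Applying suitable operators $q(\partial_x)$ and then $g(\partial_x)$, we obtain $\oint_\gamma bR^e\equiv0$ with $b\ne0$ independent of $x$.

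Further derivatives in $x$ multiply the integrand by arbitrary regular functions on the affine curve $\Gamma\setminus\{R=0\}$. These include all regular functions on its normalization that vanish to high order on a fixed finite set. So $\gamma$ annihilates every odd form that has poles only at the moving branch points and vanishes to high order on a finite set. Such forms have no residues. They represent every odd class in $H^1(C)$, because the vanishing can be arranged by subtracting an exact form. \fin

We shall also need the behaviour of $\omega(c)$ above a point $a$ of multiplicity $m\ge0$ in $D$. In a local coordinate $z$,
\be
R\,\dd u^2=z^{-m}\bigl(\ell_a(h)+O(z)-\tilde w\bigr)\dd z^2 ,
\label{local}
\ee
where $\ell_a\neq0$ is linear and $\tilde w$ is independent of $h$. For generic $h$ the bracket stays away from zero. Hence:

\begin{itemize}
\item[$(*)$] $\omega(c)$ is holomorphic above $a$ whenever the pole of $\varphi(u;c)\dd u^2$ at $a$ has order less than $1+m/2$.
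\end{itemize}

\section{Proof of Theorem 1}

Let $T$ and $U$ be the maximal torus and the maximal unipotent subgroup of $G$, and let $\AA=G/TU$ be its abelian quotient. For every coordinate, let $\Gamma_i$ be the Zariski closure of the image of $\xi_i$. For a leaf it is a line or a point.

\st{Step 1: the Prym varieties.}
Call $\Gamma$ {\it essential} if it is the curve of a block coordinate for which some $\omega_i(c)$, $c\in\cU$, is not exact. Then $f_i$ is algebraic by Lemma 3. The linear span of $\Gamma$ determines the block, and coordinates with the same $\Gamma$ have the same curve $C$ and the same forms. All the other block coordinates map trivially to $\AA$.

Suppose that cycles $\gamma_i$ on the $Y_i$ have sum zero in $H_1(\AA,\mathbb Q)$. The torus $T$ is the image of the tori of the $G_i$. So, after adding loops around poles and cycles of leaves, the sum is zero in $H_1(G,\mathbb Q)$. Then
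$$
\sum_i\oint_{\gamma_i}\tom_i(c)=0\qquad(c\in\cU).
$$
Fix an essential $\Gamma$. Choose a polynomial $c$ whose form on $C$ is not exact, scale it so that all the $p_i\tom_i(c)$ are polynomial in $h$, and homogenize. The $i$-th period is annihilated by a power of the ideal of $\Gamma_i$, acting as operators in $\partial_x$. In case (c) of Lemma 3 it is zero. Hence some $g(\partial_x)$, with $g$ not vanishing on $\Gamma$, removes all the terms with $\Gamma_i\ne\Gamma$. By Lemma 5, the odd part of the total cycle on $C$ is zero.

The even part of $H_1(C)$ maps to zero in $H_1(\AA)$, since all our forms are odd. We conclude that $\AA$ is isogenous to the product of the Prym varieties of the essential curves, each taken once, and of a factor $\AA'$ generated by the leaves.

\st{Step 2: $\AA'=0$.}
The forms of one leaf are all proportional, so each leaf generates at most an elliptic curve in $\AA'$. If $\AA'\ne0$, take an elliptic quotient of it. By Proposition 1 its form is some $\tTh(c)$. This $c$ annihilates $H$ and the constants of all blocks. So the leaves with $c(E_\alpha)\ne0$ are children of products, and at each such product their values satisfy $\sum c(E_\alpha)=0$.

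By Lemma 3(d), $\dd u/p$ is a holomorphic form on an algebraic curve for each of these leaves. If $\varpi\neq0$ is a period of the elliptic quotient, then $c(E_\alpha)=\varpi/\Pi_\alpha(E_\alpha)$, where $\Pi_\alpha$ is a rational combination of periods of $\dd u/2p$. Thus $\sum1/\Pi_\alpha(E_\alpha)=0$. The $E_\alpha$ are independent variables, so each $\Pi_\alpha$ is constant. As $\varpi$ varies, the $\Pi_\alpha$ span all the periods of that form. By the bilinear relations, the area
$$\int\frac{|\dd u|^2}{|E-f|}$$
is then a positive constant, independent of $E$. But its mean over the disc $|E|<\rho$ tends to zero as $\rho\to\infty$, by dominated convergence. This is a contradiction.

\st{Step 3: the active blocks.}
Let $\Gamma$ be the curve of a coordinate with algebraic $f$. Let $g$ be the genus of $\cC$, let $d$ be the degree of $u$ on $\cC$, and let $b$ be the number of branch points of $C\to\cC$. The Prym variety has dimension $\pi=g-1+b/2$. The moving branch points form a hyperplane section of $\Gamma$, so
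\be
b\ge\deg\Gamma\ge d(n-1).
\label{count}
\ee
Equality throughout means that $\tilde w$ in (\ref{local}) has no poles and that there are no fixed branch points. In that case $u$ must ramify above every point of odd multiplicity in $D$.

If $\pi=0$, then $g=0$, $b=2$ and $C$ is rational. This is impossible for $k\ge3$. Indeed, (\ref{count}) would be an equality with $d=1$ and $n=k=3$, while $D$ has points of odd multiplicity. By Lemma 4, an active block that is neither logarithmic nor rational therefore has an essential curve with $\pi>0$. So does every active block with $k\ge3$.

Take a nonzero holomorphic odd form on such a curve $C$. By Step 1 and Proposition 1, it equals $\omega_i(c)$ for the coordinates with $\Gamma_i=\Gamma$, where $c\in\cU$ satisfies $\omega_j(c)=0$ for all the other coordinates. The function $\varphi(u;c)$ is common to the whole block, so all its coordinates have the curve $\Gamma$. Moreover $c$ is internal, because it annihilates $H$ and the constants of all other blocks and leaves.

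Conversely, by $(*)$, an internal form can have a pole only above the multiple point of $D_0$, and one linear condition removes it. Hence $\pi=k-1-\varepsilon$ with $\varepsilon\in\{0,1\}$. The holomorphic odd forms are those with
\be
\varphi(u;c)=q(u)\,B(u)/P(u),\qquad \deg B<\pi ,
\label{hol}
\ee
where $q$ is a fixed polynomial of degree at most $\varepsilon$.

Let $k=2$, so that $\pi=1$. The case $(g,b)=(1,2)$ is impossible, since $\deg\Gamma\le2$ implies $g=0$. So $\cC$ is a $z$-line, and $R\,\dd u^2=A\,r^2\dd z^2$ with $A$ of degree 3 or 4. The holomorphic form $\dd z/\sqrt A$ is internal, so the block is Richelot.

Let $k\ge3$ and $d=1$. Write $R=A_1r^2$, with $A_1$ square-free of degree at most $2\pi+2$. Comparing the forms $B\,\dd u/\sqrt{A_1}$ with (\ref{hol}) shows that $r$ is proportional to $q/P$. So $P^2R$ is a polynomial of degree at most $2k$. This is the condition $w_i=A_0/P$, and it makes the block Richelot with $z=u$ and $r=1/P$.

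Let $k\ge3$ and $d\ge2$. The holomorphic odd forms are the sections of a line bundle of degree $2g-2+b/2$ on $\cC$. It is very ample if $b\ge6$, which contradicts (\ref{hol}). So $b=4$, $d=2$, $n=k=3$, $g=1-\varepsilon$, and (\ref{count}) is an equality. The possible multiplicities of $D$ are
$$
(2,1,1,1,1),\ (3,1,1,1)\quad(\varepsilon=0);\qquad (4,1,1),\ (2,2,1,1),\ (2,3,1)\quad(\varepsilon=1).
$$
In each case there are $2g+2$ odd points, so these are all the branch points of $u$. Thus the $w_i$ are branches of $v_0+v_1\sqrt P$, with $v_0,v_1$ rational and $v_1\ne0$. Such a function cannot have real branches both where $P>0$ and where $P<0$. So this case does not occur.

This proves (ii), except for the activity of Richelot blocks, which is shown in Step 5.

\st{Step 4: $\cU\subset\cV$.}
By Steps 1--3, every coordinate outside the Richelot blocks maps into $TU\cong T\times U$. The invariant forms of $G$ are spanned by two kinds. Those that vanish on $T$ pull back to forms without residues, and are exact on $TU$. They satisfy (A). Those that vanish on $U$ and restrict to the logarithmic differential of a character of $T$ satisfy (M). By Proposition 1, $\cU\subset\cV$.

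\st{Step 5: $\cV\subset\cU$.}
In a Richelot block put $y_i=p_iu'(z_i)/r(z_i)$, so that $y_i^2=A(z_i;h)$. Let $S_0(\zeta)=\prod(\zeta-z_i)$, let $S_1$ be the polynomial of degree less than $k$ with $S_1(z_i)=y_i$, and let $S_2=(A-S_1^2)/S_0$. The functions
\be
S_0(\zeta)S_2(\zeta')+S_0(\zeta')S_2(\zeta)+2S_1(\zeta)S_1(\zeta')
\label{rich}
\ee
are quadratic in the momenta. They are the classical Jacobi--Richelot integrals of the Abel equations $\sum_iz_i^j\dd z_i/y_i=0$, $0\le j\le k-2$ (see \cite{Ts2,Beauville}). Indeed, (\ref{rich}) is the trace of $L(\zeta)L(\zeta')$, where $L$ has rows $(S_1,S_0)$ and $(S_2,-S_1)$, and the Abel equations move $L$ by conjugation. These traces determine a generic $L$ up to conjugation and a finite ambiguity, so $k-1$ of them are independent at fixed $h$. Their differentials therefore span the internal forms $\Theta(c)$. Thus they commute with $H$, and internal vectors belong to $\cU$.

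Now let $c$ be resonant. On a Richelot block, the holomorphic forms of the curve $y^2=A$ are internal. We use the addition theorem for integrals of the second and third kind \cite[Chapters V and VII]{Serre}. It says that $\sum\omega_i(c)$, summed over the block, is $\dd\tau$ in case (A), and $\dd\tau/\tau$ in case (M), plus a form pulled back from the Jacobian. Here $\tau$ is a rational function of the $k$ points. Away from the poles of the $\omega_i(c)$, its poles lie above a proper closed subset of the Jacobian.

Let $F$ be the sum, respectively the product, of these functions $\tau$ and of the $g_i$ of the remaining coordinates. Modulo internal forms, $\dd F$ is a nonzero multiple of $\Theta(c)$. So $F$ is constant along the flow of $H$.

The $g_i$ have no poles moving with $h$, as one sees by differentiating. On a moving polar divisor of $\tau$ the functions (\ref{rich}) are algebraically dependent, so multiplying $F$ by a nonzero polynomial in them removes that pole. After a further multiplication by an element of $\CC[h]$, the function $F$ is integral over $\cM[p]$. The coefficients of its minimal polynomial are then integrals. Hence $c\in\cU$, which proves (i).

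\st{Step 6: the central constants.}
Assume that no block is logarithmic. Resonant vectors annihilate the constants of any block that is neither rational nor Richelot. On the other blocks, (A) means no residues, and (M) means simple poles with integer residues.

If $a=\infty$ or $a=a_\alpha$, the form $\ell_a$ in (\ref{local}) is a multiple of the energy attached to $a$. At any other point with $m\ge2$ we write $\kappa=\ell_a$. At a point with $m=4$ we let $\kappa$ be the coefficient of $z^{-3}$. A block has at most one $\kappa$, and it is nonzero on internal vectors. So the energies and the $\kappa$'s are independent, apart from the relations at the products. Complete them to linear coordinates. By $(*)$, the additional coordinates are subject to no condition.

Suppose first that $m\le3$ or that $\tilde w$ has a pole. By $(*)$, the condition at such a point involves only $c(\ell)$, where $\ell=\ell_a$. Condition (A) either forces $c(\ell)=0$ or leaves it free. If there is a simple pole, its residue is $c(\ell)$ times a constant, or times a constant multiple of $(\ell-e)^{-1/2}$ with $e\in\CC$. So (M) either leaves $c(\ell)$ free or confines it to $\CC$ or to $\CC\sqrt{\ell-e}$. The same description holds for the energy of a leaf, by Lemma 3(a) and (d).

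The remaining points have $m=4$ and $\tilde w$ with a finite value $e$. There the residue of $p\,\dd u$ is
$$
\rho=\frac{j\,\kappa}{2\sqrt{\ell-e}}+\beta(\ell),\qquad j\in\mathbb Z\setminus\{0\},
$$
and the residue of $\omega(c)$ is $c(\rho)$. Condition (M) forces $c(\ell)=0$, since otherwise the pole is not simple. Condition (A) forces $c(\ell)=c(\kappa)=0$, unless the residues above $a$, on all the curves of the block, are functions of one of them. In that case all the values $e$ coincide, so a multiple of $\partial/\partial\kappa$ satisfies (M). Modulo this vector, (A) leaves $c(\ell)$ free.

Thus the conditions decouple into conditions on single coordinates, linked only by the relations $c(E)=\sum c(E_\alpha)$ at the products. For (A), the solutions clearly span a constant subspace. The same is true for (M) at a product where some energy is free. If none is free, each term of the relation is a constant or a constant multiple of a square root. The square roots of these distinct affine forms, together with 1, are linearly independent over $\CC$. So all the terms are constant. Hence $\cV$ is spanned by constant vectors, and (iii) follows from (i). \fin

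\section{QMS systems on the three spaces}

The ellipsoidal and paraboloidal coordinates, together with their hyperbolic analogues, are those whose tree is a single block. For them, part (ii) and the integrals (\ref{rich}) leave only two possibilities.

\st{Corollary 1.} {\it Let $N\ge3$ and let the tree be a single block. If $H$ has one integral, of any order, independent of the separation constants, then $w_i=A_0/P$ with $\deg A_0\le2N$, and $H$ is MS with quadratic integrals.}

\medskip
Partial fractions identify these potentials. Up to a constant they are $\sum_{j=0}^Nb_j/x_j^2$ in the ambient coordinates of $\mathbb S^N$, and
$$
\omega^2{\bf q}^2+\sum_{j=1}^N\frac{b_j}{q_j^2},\qquad\qquad
\omega^2\Bigl(4q_1^2+\sum_{j>1}q_j^2\Bigr)+b_1q_1+\sum_{j>1}\frac{b_j}{q_j^2}
$$
in the ellipsoidal and paraboloidal coordinates of $\mathbb E^N$. These are the Smorodinsky--Winternitz potentials. No other potential separable in these coordinates is superintegrable to any degree. For general trees we obtain the announced converse to \cite{BH}.

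\st{Corollary 2.} {\it Let $N\ge3$ and let $H$ be separable and QMS.

{\rm (a)} If no block is logarithmic, then either $H$ is MS, or a quadratic integral $C$, independent of $H$, commutes with every integral.

{\rm (b)} At most one block or leaf is inactive. If there is one, $H$ has one of the forms
\be
H=p_r^2+f(r)+\frac{C}{\rho(r)^2},\qquad\qquad H=H'+\frac{p_\theta^2+f(\theta)}{\rho^2}.
\label{two}
\ee
In the first, $C$ is an MS Hamiltonian on an $(N-1)$-dimensional space of constant curvature. In the second, $H'$ and $\rho$ do not involve $\theta$, and replacing $p_\theta^2+f$ by a generic constant gives an MS system. In both cases $H$ stays QMS when $f$ is replaced by any other function.}

\st{Proof.} Part (a) is Theorem 1(iii). At most two independent functions of $h$, one of them $H$, commute with every integral. A block other than the root has at least two constants independent of $H$, so it is active. An inactive root block has $n=2$, that is, $k=1$ and one child. Two inactive vertices would force $N=2$. This gives the two forms (\ref{two}).

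All $2N-2$ integrals commute with the constants of the inactive vertex. They can therefore be taken to depend on its phase variables only through these constants, which gives the MS statements. Finally, resonant vectors annihilate these constants, so they remain resonant when $f$ changes. \fin

Some examples show how the theorem is used.

\medskip\noindent
$\bullet$ {\em The coalgebra family.} The Evans systems of \cite{BH}, flat or curved, are the first form in (\ref{two}). There $C$ is essentially the total $sl(2,\mathbb R)$ Casimir, and its integrals are the universal ones. Suppose that the radial block is neither rational nor logarithmic. Then the `missing' integral does not exist in any order. By (\ref{count}), a rational block requires $\Gamma$ to be a line or a conic, as happens for the oscillator and Kepler--Coulomb potentials.

\medskip\noindent
$\bullet$ {\em A parabolic central constant.} On $\mathbb E^3$ take $V=(az-\mu)/r$ with $a\ne0$. Use $\xi_\pm=r\pm z$ and the azimuth $\phi$. The separated equations are
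$$
4\xi_\pm p_\pm^2=(H\mp a)\xi_\pm+\mu\pm K-J/\xi_\pm,\qquad p_\phi^2=J .
$$
The block is rational. A multiple of $\sqrt J\,\partial_J$ satisfies (M) and yields the quartic integral
$$
e^{2i\phi}\prod_\pm\bigl(\mu\pm K-2J/\xi_\pm+4ip_\phi p_\pm\bigr).
$$
In the direction $\partial_K$ the residues at infinity are proportional to $(H\mp a)^{-1/2}$, so their ratio is not constant. Hence $\nu=4$, and the central constant is $K$. The system is QMS and not MS, although no vertex is inactive.

\medskip\noindent
$\bullet$ {\em The logarithmic exception.} In cylindrical coordinates on $\mathbb E^3$ let
$$
J=p_\phi^2+b\phi,\qquad E=p_\rho^2+\frac{J+a\log\rho}{\rho^2},\qquad H=E+p_z^2,\qquad ab\ne0 .
$$
Besides $H$, $E$ and $J$ there is the quadratic integral
$$F=p_z\Bigl(\rho p_\rho-\frac ab\,p_\phi\Bigr)-zE,\qquad \{F,E\}=2p_zE,\qquad\{F,J\}=ap_z .$$
So the only separation constants that commute with $F$ are the multiples of $H$. The proof of Lemma 4 shows that on the logarithmic block $\omega(c)$ is exact in one direction only. Hence $\nu=4$, and the second central function is the transcendental expression $J-\frac a2\log E$.

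\medskip
Separability has been essential throughout. Quadratically integrable systems that do not separate exist already on $\mathbb E^3$ \cite{Snobl}, and our results say nothing about non-separable superintegrable potentials. The count is also local, so an integral may become multivalued when continued around a singular set. Finally, quantum separable systems admit additional potentials given by Painlev\'e transcendents \cite{Gravel,MPW}, and the corresponding version of Theorem 1 remains to be found.

\end{document}
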